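# Dielectric Haloscopes: A Sharp Area Law for Finite Bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Area Law of dielectric haloscopes fixes the squared boost factor averaged over all frequencies, whereas an axion search uses one narrow band at a time. We prove an Area Law for a finite band. For a mirror and $N$ disks at arbitrary spacings, the band-integrated power boost obeys an explicit bound linear in $N$, with a coefficient $\mathcal A$ given in closed form by the refractive index and the disk thickness. We then construct stacks that saturate the bound with a flat response. The largest power boost that can be maintained over a small fractional bandwidth $\Delta$ is therefore $(1+o(1))\,\mathcal AN/\Delta$ at large $N$, unless $\Delta$ is exponentially small. We also show that no choice of thicknesses improves on the area per disk of the half-wave stack.

## 1 Introduction

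Dark matter axions in a magnetic field generate electromagnetic waves at dielectric interfaces. A dielectric haloscope adds the waves from a mirror and many disks, so that the output amplitude exceeds that of the mirror alone by a boost factor $\beta(\omega)$ [1–3]. Since the axion mass is unknown, one chooses the spacings to maximise the smallest value of $\beta$ in a band, and then moves the band.

Millar, Raffelt, Redondo and Steffen [1] established the Area Law, according to which the average of $\beta^2$ over all frequencies is independent of the spacings. An average over an infinite range does not constrain a finite band. Their sensitivity estimate therefore applies the law to the main peak alone, with a coefficient taken from numerical optimisation.

Later work has sharpened this picture in two ways. Baryakhtar, Huang and Lasenby [4] evaluated the all-frequency average for general stacks and found the area of the half-wave stack. They also proposed chirped half-wave stacks to cover bands wider than $\omega/N$. Lasenby [5] derived a sum rule in terms of the magnetised volume, which dielectric haloscopes attain up to a factor of order one (see also [6]). For a planar stack it gives
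$$\int_0^\infty\frac{\beta^2}{\omega^2}\,d\omega\le\frac\pi2\int_{B_{\rm e}\neq0}\frac{dx}{\epsilon}.\tag{1.1}$$
This does constrain a band, but it grows without limit as the disks are moved apart. Spacings for specific devices are still found numerically [7, 8]. To our knowledge, neither a spacing-independent limit for a given band nor a design that provably reaches the optimum has been given.

We supply both. After expressing $\beta$ through source-free fields (section 2), we state the finite-band Area Law (section 3) and describe the stacks that saturate it (section 4). Section 5 applies the results to the benchmarks of reference [1], and section 6 concludes. The bounds are proved in appendix A and their attainability in appendix B.

## 2 Boost factor from source-free fields

### 2.1 Setup

We adopt the idealisations under which the original Area Law was derived. The system is one-dimensional, the axion is at rest and the external field is uniform. A perfect mirror at $x=0$ faces $N\ge1$ lossless, nonmagnetic disks of constant index $n>1$, separated by vacuum gaps of any length. We write $\kappa=1-1/n^2$.

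The search band is $\mathcal I=\{|\omega-\omega_0|\le\omega_0\Delta/2\}$ with $0<\Delta<2$. At its centre a disk of thickness $d$ has phase depth $\delta=n\omega_0d$, and a gap of length $d_v$ has phase depth $\phi=\omega_0d_v$. The quantities of interest are
$$K=\frac1{\omega_0}\int_{\mathcal I}\beta^2\,d\omega,\qquad \beta_{\rm opt}=\sup\,\min_{\omega\in\mathcal I}\beta(\omega),\tag{2.1}$$
where the supremum is over all placements of at most $N$ disks.

### 2.2 Sum over interfaces

Let $\psi=(E,H)$ be a real solution of the source-free equations
$$E'=\omega H,\qquad H'=-\omega\epsilon E,\qquad E(0)=0.\tag{2.2}$$
Denote by $[H]$ the value of $H$ at the right face of a layer minus its value at the left face. Then
$$\beta=\frac{|\ell(\psi)|}{\sqrt{(E^2+H^2)_{\rm out}}},\qquad \ell(\psi)=H(0)+\kappa\sum_{\rm disks}[H],\tag{2.3}$$
where "out" refers to the vacuum beyond the last disk. This is the overlap or reciprocity formula [1, 9, 10].

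To derive it, let $(E^\gamma,H^\gamma)$ be the propagating part of the axion-driven field, and let $E_0$ be the amplitude emitted by a bare mirror. The Wronskian $E^\gamma H-H^\gamma E$ is constant in each layer and equals $E_0H(0)$ at the mirror. Since $E^\gamma-E_0/\epsilon$ and $H^\gamma$ are continuous, the Wronskian jumps by $-\kappa E_0H$ on entering a disk and by $+\kappa E_0H$ on leaving it. Outside, the wave is purely outgoing and the Wronskian has modulus $\beta E_0\sqrt{E^2+H^2}$.

## 3 Area Law for a finite band

### 3.1 The resonant spacing

A periodic stack suggests the value of the constant. Let $0<\delta<2\pi$ and seek a periodic solution with $E$ even about the centre of every layer, so that all disks contribute to $\ell$ with the same sign. Matching $E/H$ at a face requires the gap $\phi_*$, where
$$s_*=-\frac1n\cot\frac\delta2,\qquad \phi_*=\pi-2\arctan s_*.\tag{3.1}$$
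If $|H|=1$ at the faces, each disk contributes $2\kappa$ to $|\ell|$. The integral of $\omega_0(\epsilon E^2+H^2)$ over one period is
$$W_*=\phi_*(1+s_*^2)+\frac{\delta}{n\sin^2(\delta/2)}.\tag{3.2}$$
We define the area per disk by
$$\boxed{\ \mathcal A(n,\delta)=\frac{4\pi\kappa^2}{W_*}\ }\tag{3.3}$$

### 3.2 Identical disks

Our first result is that no arrangement, periodic or not, exceeds this area per disk. Suppose that
$$\min\{\pi,\,9/(2n)\}\le\delta<2\pi.\tag{3.4}$$
Then for every $N$, every $\Delta$ and all spacings,
$$\boxed{\ K\le(1+C\Delta)^2\,\mathcal A(n,\delta)\,(N+N_0)\ }\tag{3.5}$$
The constants $C$ and $N_0$ depend only on $n$ and $\delta$ and are given in equation (A.9). For the 1 mm, $n=5$ disks of reference [1], condition (3.4) holds from 8.6 GHz to just below 60 GHz.

### 3.3 Disks of arbitrary thickness

Now let each disk have its own unrestricted thickness. For all thicknesses and spacings,
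$$\sqrt K\le(1+5\Delta)\left[\sqrt{\mathcal A_{\max}\,(N+\tfrac14)}+\frac2{\sqrt n}\right],\tag{3.6}$$
where
$$\mathcal A_{\max}=\mathcal A(n,\pi)=4\left(1-\frac1n\right)\left(1-\frac1{n^2}\right).\tag{3.7}$$
The value (3.7) is the known area per disk of the half-wave stack [1, 4]. Equation (3.6) shows that it is a universal ceiling. The dependence on thickness is mild near the maximum: for $n=5$ we have $\mathcal A_{\max}=3.07$, while quarter-wave disks give $\mathcal A=2.69$.

## 4 Broadband response

### 4.1 Chirped stack

The spacing $\phi_*$ places $\omega_0$ at the edge of a stop band. We sweep the gaps slowly through this value, counting from the mirror:
$$\phi_j=\phi_*+\sigma\Gamma\Delta\,F(j/N),\qquad \Gamma=\frac{W_*}{1+s_*^2},\qquad\sigma={\rm sign}(\delta-\pi).\tag{4.1}$$
Here $F$ is smooth on $[0,1)$, with $F'>0$, $F(0)<-\frac12$ and $F(u)=(1-u)^{-4}$ near $u=1$. The sweep is stopped at a small fixed detuning, and a fixed number of further disks matches the stack to vacuum.

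Each frequency in the band then has one turning point in the stack. Radiation is generated there and leaves without reflection. Chirping and impedance matching are familiar from dispersive mirrors [11, 12]. Unlike the chirped stacks of reference [4], ours consists of identical, partially reflecting disks and can cover bands much narrower than $\omega_0/N$.

For $0<\delta<2\pi$ and $\delta\ne\pi$, appendix B shows that
$$\beta^2(\omega)=\bigl(1+o(1)\bigr)\frac{\mathcal AN}{\Delta\,F'(u)},\qquad F(u)=-\sigma\,\frac{\omega-\omega_0}{\omega_0\Delta},\tag{4.2}$$
uniformly on $\mathcal I$, as $\Delta\to0$ with $N^2\Delta\to\infty$. For narrower bands, the same response is obtained by grouping the disks into blocks separated by short Bragg reflectors. Together the two designs cover every limit with
$$N\to\infty,\qquad\Delta\to0,\qquad \frac{\ln(1/\Delta)}N\to0.\tag{4.3}$$

### 4.2 Optimal boost factor

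For any $\varepsilon>0$ we can choose $F'=1+\varepsilon$ wherever $|F|\le\frac12$. The response (4.2) is then flat. Letting $\varepsilon\to0$ and using $\beta_{\rm opt}^2\Delta\le\sup K$, we obtain our main result. For $\delta\neq\pi$ in the range (3.4), and in the limit (4.3),
$$\boxed{\ \beta_{\rm opt}^2=\bigl(1+o(1)\bigr)\,\frac{\mathcal A(n,\delta)\,N}{\Delta}\ }\tag{4.4}$$
Thus the constant in (3.5) is sharp, and a top-hat shape costs nothing at leading order.

If the thicknesses may also be chosen, equation (4.4) holds with $\mathcal A_{\max}$. The upper bound is (3.6), and the lower bound follows by taking $\delta$ arbitrarily close to $\pi$.

The value $\delta=\pi$ itself must be excluded from (4.4). The disks are then transparent at $\omega_0$ and $\beta(\omega_0)\le2N+1$ [1], which contradicts (4.4) when $\Delta\ll1/N$.

## 5 Discovery potential

### 5.1 Benchmark configurations

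Reference [1] uses $n=5$ and $d=1$ mm at 25 GHz, so that $\delta=2.62$. Evaluating our formulas gives $\mathcal A=3.033$, $N_0<1.9$ and $C<6$. The resonant spacing is $0.517$ wavelengths, consistent with the clustering near half a wavelength reported there. At this spacing the volume bound (1.1) allows an area of 5.1 per disk, compared with our 3.033.

Equation (3.5) gives the following limits, valid for all spacings.

| Disks | Bandwidth | $\min\beta$ in reference [1] | Upper limit on $\min\beta$ |
|---|---|---|---|
| 20 | 200 MHz | 65 | 96 |
| 20 | 50 MHz | 115 | 185 |
| 20 | 1 MHz | 600 | 1290 |
| 80 | 50 MHz | 275 (extrapolated) | 357 |

No optimisation of the spacings can therefore raise the signal power assumed for the 80-disk experiment by more than a factor of 1.7.

### 5.2 Scan time

Suppose that a window of fractional width $\Delta$ is scanned with configurations $i$, each requiring a readjustment time $t_{\rm R}$ and measured for a time $t_i$. Squared signal-to-noise ratios add, so the target sensitivity requires $\sum_i\beta_i^4t_i\ge a$ throughout the window. Here $a$ is the smallest value in the window of the radiometer constant defined in appendix C of reference [1].

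It follows that $\sum_i\beta_i^2\sqrt{t_i}\ge\sqrt a$. Integrating over the window and using $t_i+t_{\rm R}\ge2\sqrt{t_it_{\rm R}}$, we find
$$\sum_i(t_i+t_{\rm R})\ \ge\ \frac{2\sqrt{a\,t_{\rm R}}\;\Delta}{(1+C\Delta)^2\,\mathcal A\,(N+N_0)}.\tag{5.1}$$
This has the form estimated in reference [1] for adjacent top-hat channels. It now holds as a bound for arbitrary line shapes, overlaps and repeated visits, with no fitted coefficient.

## 6 Conclusions

We have proved an Area Law for a prescribed band, determined its optimal constant, and attained that constant with a flat response. This solves the broadband design problem for dielectric haloscopes at leading order in $N$.

The upper bounds hold at every finite $N$. Attainability is asymptotic, and we have not determined how closely 20 or 80 disks can approach the limit. For disks too thin to satisfy (3.4), equations (3.6) and (4.2) still bracket the optimum but need not coincide. Losses, diffraction and the axion velocity lie outside our model.

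## Appendix A Proof of the finite-band Area Law

We set $\omega_0=1$ and write $\|\Psi\|^2=\int(\epsilon E^2+H^2)\,dx$. A subscript restricts the integral to a region.

### A.1 Reduction to a wave packet

Let $\psi_\omega$ solve (2.2) with $(E^2+H^2)_{\rm out}=1$. These scattering states have the standard normalisation
$$\int\epsilon E_\omega E_{\omega'}\,dx=\int H_\omega H_{\omega'}\,dx=\frac\pi2\,\delta(\omega-\omega').$$
Define $\Psi=(E,H)=\int_{\mathcal I}\ell(\psi_\omega)\,\psi_\omega\,d\omega$. By (2.3),
$$\ell(\Psi)=K,\qquad\|\Psi\|^2=\pi K,\tag{A.1}$$
and the electric and magnetic parts contribute equally to the norm.

The packet is continuous, vanishes at infinity, and satisfies
$$E'=H+r_H,\qquad H'=-\epsilon(E+r_E),\qquad\|r\|\le\tfrac12\Delta\|\Psi\|.\tag{A.2}$$
Indeed, the residual $r=(r_E,r_H)$ is the same superposition with an extra factor $\omega-1$. It remains to bound $\ell(\Psi)$ in terms of $\|\Psi\|$ and $\|r\|$.

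On a homogeneous interval $I$ of index $n_I$ and length $l$, put $Z=H+in_IE$. Equation (A.2) gives
$$\bigl|(Ze^{-in_Ix})'\bigr|^2=n_I^2(\epsilon r_E^2+r_H^2).$$
Let $\bar\Psi$ be the *comparison solution*: the exact solution at $\omega=1$ that agrees with $\Psi$ at one end of $I$. The Cauchy–Schwarz inequality yields
$$|Z-\bar Z|\le n_I\sqrt l\,\|r\|_I,\qquad\|\Psi-\bar\Psi\|_I\le\frac{n_Il}{\sqrt2}\,\|r\|_I.\tag{A.3}$$

### A.2 An inequality for one gap

For real $s$ let $\phi(s)=\pi-2\arctan s$ and
$$W(s)=\phi(s)(1+s^2)+\frac\delta n+n\delta s^2.$$
Then $W(s_*)=W_*$ and
$$W'=2[(\phi+n\delta)s-1],\qquad W''=2(\phi-\sin\phi+n\delta)\ge2n\delta.$$
Let $p+qs$ be the tangent to $\sqrt W$ at $s_*$, so that
$$q=\frac{(\phi_*+n\delta)s_*-1}{\sqrt{W_*}},\qquad p=\sqrt{W_*}-qs_*.\tag{A.4}$$

We first show that $q^2\le n\delta$. Expanding gives
$$W_*(n\delta-q^2)=n\delta\phi_*+\delta^2-1+(\phi_*+n\delta)\,s_*(2-\phi_*s_*).$$
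For $\pi\le\delta<2\pi$ this is positive, because $s_*\ge0$ and $\phi_*s_*=\phi_*\cot(\phi_*/2)\le2$.

For $\delta<\pi$, condition (3.4) gives $z=n\delta\ge9/2$. Then $0<-s_*\le2/z$ and $\pi<\phi_*<4.04$, and the expression is at least $z\phi_*-1-4(1+\phi_*/z)^2$. This lower bound increases with $z$ and is concave in $\phi_*$. At $z=9/2$ it is positive for both $\phi_*=\pi$ and $\phi_*=4.04$, which proves the claim.

The function $W-(p+qs)^2$ is therefore convex, and it has a double zero at $s_*$. Hence
$$(p+qs)^2\le W(s)\quad\text{for all }s.\tag{A.5}$$

For a gap of length $\phi$ with left end 1 and right end 2, define
$$f=p(H_1-H_2)+q(E_1+E_2),\qquad Q=\|\Psi\|^2_{\rm gap}+\frac\delta{2n}\sum_{i=1,2}(n^2E_i^2+H_i^2).$$
The last two terms assign to the gap half the energy of each neighbouring disk.

Consider an exact solution with values $(e,h)$ at the centre of the gap, and put $s=\cot(\phi/2)$. Then $f=2e\sin(\phi/2)(p+qs)$. The cross terms between $e$ and $h$ cancel in $Q$, and $\phi\ge\phi(s)$, so $Q\ge e^2\sin^2(\phi/2)\,W(s)$. By (A.5), and by continuity when $\sin(\phi/2)=0$,
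$$|f|\le2\sqrt Q\quad\text{for every exact solution and every }\phi\ge0.\tag{A.6}$$

### A.3 Sum over the stack

Label the vacuum regions $j=0,\dots,N$, starting at the mirror. Let $f_j$ be $f$ evaluated on $\Psi$, omitting the right-end terms for $j=N$.

For disk $k$, let $D_k=E_{\rm left}+E_{\rm right}-s_*[H]$. This vanishes on exact solutions. By (A.3) and $q^2\le n\delta$,
$$|qD_k|\le\frac{\delta}{\sin(\delta/2)}\,\|r\|_k.$$
Collecting terms face by face and using $p+qs_*=\sqrt{W_*}$ gives the identity
$$\ell(\Psi)=(1-\Lambda)H(0)+\frac\kappa{\sqrt{W_*}}\Bigl(\sum_jf_j-q\sum_kD_k\Bigr),\qquad\Lambda=\frac{\kappa p}{\sqrt{W_*}}.\tag{A.7}$$
Set $L=\max\{p^2+q^2,\ \delta/n\}$. We associate a number $Q_j$ with each vacuum region.

*Inner gaps with $\phi\le L$.* Let $Q_j$ be $Q$ evaluated on the comparison solution started at the left end. Equations (A.3) and (A.6) give $|f_j|\le2\sqrt{Q_j}+L\|r\|_j$.

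*Inner gaps with $\phi>L$.* Start a comparison solution at each end, on an interval of length $L/2$. Let $Q_j$ be the sum of their squared norms, which equals $\frac L2\sum_i(E_i^2+H_i^2)$. Then $|f_j|\le2\sqrt{Q_j}$. The exterior has only one end, and the same definition gives $|f_N|\le\sqrt{2Q_N}$.

*The gap at the mirror.* Use the same definitions, but for $\phi\le L$ omit the half-disk term at the mirror. The omitted term is $\delta H(0)^2/2n$. It does not exceed the retained half-disk term, since $E^2+H^2$ is constant for the comparison solution. In both cases,
$$|f_0|\le2\sqrt{2Q_0}+L\|r\|_0,\qquad H(0)^2\le\frac{2n}\delta\,Q_0.$$

The sum $\sum_jQ_j$ is a squared norm, which we estimate with the triangle inequality. By (A.3), replacing the vacuum comparison solutions and their end values by $\Psi$ changes that norm by at most $\sqrt{L(L+n\delta)/2}\,\|r\|$.

Each half-disk term is then half the squared norm of a comparison solution in the adjacent disk. Replacing these solutions by $\Psi$ costs at most $\delta\|r\|/\sqrt2$. No part of $\Psi$ is counted with total weight above one, so
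$$\Bigl(\sum_jQ_j\Bigr)^{1/2}\le\|\Psi\|+\Bigl(\sqrt{L(L+n\delta)/2}+\frac\delta{\sqrt2}\Bigr)\|r\|.\tag{A.8}$$

Now define
$$\begin{aligned}N_0&=\Bigl(\sqrt2+\frac{|1-\Lambda|}\kappa\sqrt{\frac{nW_*}{2\delta}}\Bigr)^2-\frac12,\\ C&=\frac12\Bigl(\sqrt{L(L+n\delta)/2}+\frac\delta{\sqrt2}+\frac L2+\frac\delta{2\sin(\delta/2)}\Bigr).\end{aligned}\tag{A.9}$$
In units of $2\kappa/\sqrt{W_*}$, the coefficients of the $\sqrt{Q_j}$ in our bound on (A.7) have squares summing to $N+N_0$. Each of the two residual sums has $N$ terms. Cauchy–Schwarz and (A.8) therefore give
$$|\ell(\Psi)|\le\frac{2\kappa}{\sqrt{W_*}}\sqrt{N+N_0}\,\bigl(\|\Psi\|+2C\|r\|\bigr).$$
Inserting (A.1) and (A.2) proves (3.5).

### A.4 Arbitrary thicknesses

Write $\|E\|^2=\int\epsilon E^2dx$. In a layer of index $n_I$ and phase depth $\vartheta$, only the even part of $E$ contributes to $[H]$. An exact solution thus obeys
$$[H]^2\le n_I\,\frac{4(1-\cos\vartheta)}{\vartheta+\sin\vartheta}\,\|E\|_I^2\le\frac{8n_I}\pi\,\|E\|_I^2.$$
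The last step holds because the derivative of the fraction has the sign of $\sin\vartheta$. Its maxima lie at odd multiples of $\pi$, where it equals $8/\vartheta$.

For $\vartheta\le2\pi$, equation (A.3) extends this to the packet:
$$|[H]|\le\sqrt{8n_I/\pi}\,\bigl(\|E\|_I+7\|r\|_I\bigr),\tag{A.10}$$
since $\sqrt2\pi+\pi/2<7$.

For $\vartheta>2\pi$, use an interval $I'$ of phase depth $\pi$ at each face. At the face, $|H|\le\sqrt{2n_I/\pi}\,(\|E\|_{I'}+\pi\|r\|_{I'}/\sqrt2)$, which again implies (A.10). For the exterior, (A.10) holds with an extra factor $\frac12$.

The quantities $[H]$ of all regions sum to $-H(0)$. Hence
$$\ell(\Psi)=\frac{H(0)}n+\Bigl(1-\frac1n\Bigr)\Bigl(\frac1n\sum_{\rm disks}[H]-\sum_{\rm vacuum}[H]\Bigr).$$
By Cauchy–Schwarz and $\|E\|=\|\Psi\|/\sqrt2$, the second term is bounded in modulus by
$$\Bigl(1-\frac1n\Bigr)\sqrt{\frac4\pi\Bigl(\frac Nn+N+\frac14\Bigr)}\,(1+5\Delta)\|\Psi\|\le\sqrt{\frac{\mathcal A_{\max}(N+\frac14)}\pi}\,(1+5\Delta)\|\Psi\|.$$

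For the first term, use $H(0)=-\int_0^l[(1-x/l)H]'\,dx$ with $l=\sqrt3/n$. Together with (A.2), this gives
$$|H(0)|\le(n/\sqrt3)^{1/2}(\sqrt2+\Delta/2)\|\Psi\|\le2\sqrt{n/\pi}\,(1+5\Delta)\|\Psi\|.$$
Adding the two bounds and using (A.1) proves (3.6).

## Appendix B Stacks that attain the bound

We keep $\omega_0=1$ and fix $\delta\in(0,2\pi)$ with $\delta\ne\pi$. Constants implied by $O$, $\lesssim$ and $\asymp$ may depend on $n$, $\delta$ and $F$.

### B.1 Symmetric cells

Consider a left-right symmetric cell running from one disk centre to another. Its transfer matrix has unit determinant and equal diagonal entries. Unless its trace is $-2$, the values $(e,h)$ of $(E,H)$ at its ends are related by
$$e_{j+1}-e_j=v\,(h_j+h_{j+1}),\qquad h_{j+1}-h_j=w\,(e_j+e_{j+1}).\tag{B.1}$$
Each disk contributes $-2\kappa n\sin(\omega\delta/2)$ times its central value of $E$ to $\ell$. We count the two end disks of a cell with weight one half. The contribution of the cell vanishes on the odd solution, so it has the form $\gamma\,(e_j+e_{j+1})$.

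An *elementary cell* contains a single gap. With $t=\cot(\omega\delta/2)$ and $s=\cot(\omega\phi/2)$, propagating the even and odd solutions from the centre of the gap gives
$$w=\frac{n(ns+t)}{1-nts},\qquad v=-\frac{nt+s}{n(n-ts)},\qquad\gamma=-\kappa n\sin\frac{\omega\delta}2.$$
At $\omega=1$ and $\phi=\phi_*$ we have $w=0$ and
$$v_*=-\frac{(n^2-1)\,t}{n(n^2+t^2)}\ne0,\qquad w_\omega\equiv\partial_\omega w=\Gamma\,\partial_\phi w=-\frac{n^2W_*}2\sin^2\frac\delta2.$$
The sign of $v_*$ is $\sigma$. Setting $\phi=\phi_*+\sigma\Gamma\tau$ and $\omega=1+\varpi$, we obtain
$$w=w_\omega(\sigma\tau+\varpi)+O(\tau^2+\varpi^2),\qquad \frac{2\pi\gamma_*^2}{|w_\omega|}=\mathcal A,\tag{B.2}$$
where $\gamma_*$ is the value of $\gamma$ at the origin.

### B.2 A chirped chain

Let $v,w,\gamma$ be smooth functions of $(\tau,\varpi)$ with $w(0,0)=0$. They may depend on a large integer $M$. We require that they converge in $C^2$ near the origin to functions with $v(0,0)=v_*$, $\gamma(0,0)=\gamma_*$ and the expansion (B.2).

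Put $X=-vw$, whose linear part in the limit is $|v_*w_\omega|(\tau+\sigma\varpi)$. Fix $\tau_{\max}>0$ so small that $v\neq0$, $|X|<\frac12$ and $\partial_\tau X>0$ for $|\tau|,|\varpi|\le\tau_{\max}$.

Let $\theta\to0$ with $M^2\theta\to\infty$. Take $\varpi=\theta y$ with $|y|\le\frac12$, and $\tau_j=\theta F(j/M)$ for $0\le j\le J$. Here $J$ is the last index with $\tau_J\le\tau_{\max}$. The steps in $\tau$ are $O(\theta^{-1/4}/M)$, so $\tau_J\to\tau_{\max}$.

For a solution of (B.1) with $e_0>0$ and $\sigma h_0\ge0$, define
$$S=\sum_{j<J}\gamma_j(e_j+e_{j+1}).$$
Wherever $X_j>0$, also define
$$\zeta_j=\frac{|v_j|}{\sqrt{X_j}},\qquad Y_j=\frac{e_j^2}{\zeta_j}+\zeta_jh_j^2.$$

**Claim.** Uniformly in $y$, with $F(u)=-\sigma y$,
$$\frac{S^2}{Y_J}=\bigl(1+o(1)\bigr)\frac{\mathcal AM}{\theta F'(u)},\qquad e_0+\sqrt{Y_J}=o(|S|).\tag{B.3}$$

The proof is a discrete version of the usual turning-point analysis. Uniformity follows by allowing $y$ to vary arbitrarily with $M$. Multiplying $h,v,w$ by $\sigma$, we may assume $v>0$ and $h_0\ge0$.

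*Turning point.* Let $j_*$ be the first index with $X_j\ge0$, so that $j_*/M-u\to0$. Near $j_*$, the increments of $X_j$ are $\alpha(1+o(1))$ with $\alpha=|v_*w_\omega|\,\theta F'(u)/M$. Put $l_A=(4\alpha)^{-1/3}$. Then $l_A\to\infty$ and $l_A/M\to0$.

In terms of $\xi=(j-j_*)/l_A$ and the pair $(e,\,2v_*l_Ah)$, equation (B.1) is the trapezoidal scheme for $e''=-\xi e$. Its step is $1/l_A$, and the errors in its coefficients vanish uniformly for bounded $\xi$.

For $j<j_*$ the transfer matrix
$$\frac1{1+X}\begin{pmatrix}1-X&2v\\2w&1-X\end{pmatrix}$$
has positive entries and diagonal entries above one. Thus $e_j$ and $h_j$ are nonnegative and increasing in this region.

Normalise the scaled pair to a unit vector at $j_*$. Every subsequential limit is then a nonzero solution of $e''=-\xi e$ with $e,e'\ge0$ for $\xi\le0$. Such a solution is bounded as $\xi\to-\infty$, so it is a positive multiple of ${\rm Ai}(-\xi)$. After renormalising, the pair converges to ${\rm Ai}(-\xi)$ and its derivative, uniformly for bounded $\xi$.

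Fix a large $R$ and let $j_\pm=j_*\pm\lceil Rl_A\rceil$. The terms between $j_-$ and $j_+$ contribute to $S$ the amount
$$2\gamma_*l_A\Bigl(\int_{-R}^R{\rm Ai}(\xi)\,d\xi+o(1)\Bigr).\tag{B.4}$$
Since $X_{j_+}\simeq R/(4l_A^2)$, we also have
$$2v_*l_AY_{j_+}\to R^{1/2}{\rm Ai}(-R)^2+R^{-1/2}{\rm Ai}'(-R)^2.\tag{B.5}$$
As $R\to\infty$, the integral in (B.4) tends to 1 and the right side of (B.5) tends to $1/\pi$.

*Evanescent region.* For $j<j_-$ we have $w_j\gtrsim R/l_A^2$. The second equation of (B.1) then gives
$$\sum_{j<j_-}(e_j+e_{j+1})\lesssim\frac{l_A^2\,h_{j_-}}R\lesssim\frac{l_A\,|{\rm Ai}'(R)|}R.\tag{B.6}$$

*Propagating region.* For $j\ge j_+$, put
$$z_j=\frac{e_j}{\sqrt{\zeta_j}}+ih_j\sqrt{\zeta_j}=\sqrt{Y_j}\,e^{i\chi_j},\qquad k_j=2\arctan\sqrt{X_j},\qquad\rho_j=\frac12\ln\frac{\zeta_j}{\zeta_{j+1}}.$$
One step multiplies $z_j$ by $e^{-ik_j}$ and then scales its real and imaginary parts by $e^{\pm\rho_j}$. Therefore
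$$\chi_{j+1}=\chi_j-k_j+O(\rho_j),\qquad\ln\frac{Y_{j+1}}{Y_j}=2\rho_j\cos2\chi_{j+1}+O(\rho_j^2).$$
With $g_j=\rho_j/(1-e^{2ik_j})$, the first relation implies
$$\rho_je^{2i\chi_{j+1}}=g_j\bigl(e^{2i\chi_{j+1}}-e^{2i\chi_j}\bigr)+O(\rho_j^2/k_j).$$
Summation by parts yields
$$\Bigl|\ln\frac{Y_j}{Y_{j_+}}\Bigr|\lesssim\max_i|g_i|+\sum_i\Bigl(|g_{i+1}-g_i|+\frac{\rho_i^2}{k_i}\Bigr).\tag{B.7}$$

To estimate this, write $X_j\asymp\theta U_j$, where $U$ is the excess of $F$ over its value at the zero of $X$. Both $U$ and $F'$ change by bounded factors in one step. The $C^2$ bounds give
$$|g_j|\lesssim\frac{F'}{M\sqrt\theta\,U^{3/2}},\qquad|g_{j+1}-g_j|+\frac{\rho_j^2}{k_j}\lesssim\frac1{M^2\sqrt\theta}\Bigl(\frac{|F''|}{U^{3/2}}+\frac{F'^2}{U^{5/2}}\Bigr).$$
Our choice of $F$ ensures $F'\asymp1+U^{5/4}$ and $|F''|\lesssim1+U^{3/2}$. Also $U_{j_+}\asymp Rl_A/M$. The right side of (B.7) is consequently
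$$\lesssim\frac{1+U_{j_+}^{-3/2}}{M\sqrt\theta}\lesssim R^{-3/2}+o(1).\tag{B.8}$$

In particular $Y_j\asymp1/l_A$, and so $|h_j|\lesssim l_A^{-1/2}X_j^{1/4}$. The increments of $\gamma_j/w_j$ are $O\bigl((X_{j+1}-X_j)/X_j^2\bigr)$. A second summation by parts bounds the remaining part of $S$:
$$\Bigl|\sum_{j\ge j_+}\frac{\gamma_j}{w_j}(h_{j+1}-h_j)\Bigr|\lesssim l_A^{-1/2}X_{j_+}^{-3/4}\lesssim l_AR^{-3/4}.\tag{B.9}$$

Let $M\to\infty$ and then $R\to\infty$ in (B.4)–(B.9). We obtain
$$S=2\gamma_*l_A\bigl(1+o(1)\bigr),\qquad Y_J=\frac{1+o(1)}{2\pi v_*l_A}.$$
Hence $S^2/Y_J=(1+o(1))\,2\pi\gamma_*^2v_*/\alpha$, which is the first part of (B.3) by (B.2). The second part follows from $e_0\le e_{j_*}=O(1)$.

### B.3 Matching to vacuum

At $\omega=1$, every real $2\times2$ matrix of unit determinant is the transfer matrix of finitely many disks and gaps. To see this, note that gaps realise all rotations $\mathsf R$. The disk matrix $\mathsf D$ has operator norm above one, because $\sin\delta\ne0$.

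As $\mathsf R$ varies, $\|\mathsf{DRD}\|$ takes every value between 1 and $\|\mathsf D\|^2$. By the singular value decomposition, two disks and three gaps realise every unimodular matrix of norm at most $\|\mathsf D\|^2$. Every unimodular matrix is a finite product of these. The conclusion is unchanged if the section begins or ends at a disk centre.

We can therefore choose a fixed output section with matrix ${\rm diag}(\zeta^{-1/2},\zeta^{1/2})$ at $\omega=1$, where $\zeta=\lim\zeta_J$. We also choose the gap at the mirror so that $h_0=\sigma e_0$ at $\omega=1$. For small $\Delta$, the sign condition of the claim then holds throughout the band.

### B.4 Bands with $N^2\Delta\to\infty$

Use elementary cells with $\theta=\Delta$ and $M=N-O(1)$, followed by the output section. Since $\Delta\to0$,
$$(E^2+H^2)_{\rm out}=\bigl(1+o(1)\bigr)Y_J,\qquad\ell=S+O\bigl(e_0+\sqrt{Y_J}\bigr).$$
Equations (2.3) and (B.3) now give (4.2). Replacing $N$ by $M$ in (4.1) does not affect this limit.

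### B.5 Narrower bands

Suppose that $N^2\Delta$ is bounded and that (4.3) holds. Let $M\to\infty$ so slowly that $M\ln(1/\Delta)=o(N)$. Choose an integer $b$ such that $V=4^b\asymp1/(N\Delta)$, and an even integer $m$ with $mM/N\to1$. Put $\theta=mV\Delta$. Then
$$\theta\asymp1/M,\qquad m/V\to0,\qquad b=o(m).$$

By appendix B.3, there is a fixed block between disk centres with matrix ${\rm diag}(\frac12,2)$ at $\omega=1$. Form a symmetric *barrier* from $b$ such blocks, one elementary cell with gap $\phi_*$, and the mirror image of the $b$ blocks.

A *composite cell* consists of this barrier with $m/2$ elementary cells on each side. These elementary cells have gap $\phi_*+\sigma\Gamma\tau/(mV)$, and we write $\omega=1+\varpi/(mV)$. We describe the composite cell in the variables $(e,Vh)$.

At $\omega=1$ the barrier has matrix $\left(\begin{smallmatrix}1&2v_*\\0&1\end{smallmatrix}\right)$ in these variables. To control its frequency dependence, let $\mathsf T_i$ map the scaled entrance data to the unscaled fields after $i$ blocks, at $\omega=1$. For $0\le i\le b$,
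$$\mathsf T_i={\rm diag}(2^{-i},\,2^i/V),\qquad \mathsf T_{b+1+i}=2^{-b}\,{\rm diag}(2^i,2^{-i})\begin{pmatrix}1&2v_*\\0&1\end{pmatrix}.$$
Thus $\sum_i\|\mathsf T_i\|=O(1)$. Since $\det\mathsf T_i=1/V$, we also have $\|\mathsf T_i^{-1}\|=V\|\mathsf T_i\|$.

Detuning changes each block by a matrix $\mathsf E_i=O(1/(mV))$. This multiplies the product of the blocks by $\prod_i(1+\mathsf T_{i+1}^{-1}\mathsf E_i\mathsf T_i)=1+O(1/m)$. The scaled barrier is therefore independent of frequency in the limit. Its contribution to $\ell$ is $O(1)$ times the scaled entrance data.

Put $P=w_\omega(\sigma\tau+\varpi)$. By (B.2), each scaled elementary cell has matrix
$$\begin{pmatrix}1&0\\2P/m&1\end{pmatrix}+O(1/V).$$
A group of $m/2$ cells therefore tends to $\left(\begin{smallmatrix}1&0\\P&1\end{smallmatrix}\right)$, and $e$ is constant across the group up to $O(m/V)$ times the scaled data. Multiplying the three matrices shows that the composite cell has
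$$v\to\frac{v_*}{1+v_*P},\qquad w\to P,\qquad\frac\gamma m\to\gamma_*,$$
with $w(0,0)=0$ exactly.

These functions are analytic, and the estimates are uniform for small complex $(\tau,\varpi)$. Their derivatives therefore converge as well. The claim (B.3) thus applies to a chirped chain of composite cells, with an extra factor $m$ in $S$.

After the chain, append $b$ more blocks and then the fixed output section. By the estimate above, the blocks act on the scaled data as $\mathsf T_b(1+O(1/m))$, where $\mathsf T_b=V^{-1/2}\mathbb 1$. It follows that $(E^2+H^2)_{\rm out}=(1+o(1))Y_J/V$. The two ends again contribute only $O(e_0+\sqrt{Y_J})$ to $\ell$. Hence
$$\beta^2=\bigl(1+o(1)\bigr)\frac{Vm^2\mathcal AM}{\theta F'(u)}=\bigl(1+o(1)\bigr)\frac{\mathcal AN}{\Delta F'(u)}.$$
The stack uses at most $M(m+O(b))$ disks. Because $b=o(m)$, we can choose $m$ so that this is at most $N$ while $mM/N\to1$.

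Every sequence satisfying (4.3) has a subsequence on which $N^2\Delta$ either diverges or stays bounded. The two constructions therefore establish the lower bound in (4.4) throughout that limit.
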